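# The Pentahedral Prism without Interval Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Step five of the Hales program for the Kepler conjecture asserts that a pentahedral prism scores less than 8 pt. Ferguson deduced this from four earlier estimates and about thirty-five interval-arithmetic calculations. We deduce it from the same four estimates by hand. The caps of the prism are compared with its quad clusters through the lengths of the edges that they share.

## 1. Introduction

The Kepler conjecture says that no packing of unit balls in space is denser than the face-centered cubic packing. Hales reduced it to the statement that every decomposition star scores at most 8 pt, and divided that statement into five steps [3, 2].

Ferguson [1] settled the fifth step by verifying linear relations between score and solid angle, in up to six variables, by computer. A gap in the published version was repaired with further calculations in [6]. The later proof of the conjecture [7] uses a different score. We know of no earlier proof of step five that avoids these calculations.

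We keep Ferguson's division into cases, his truncation at $\sqrt2$, and his summation of dihedral angles around an edge. Rogers simplices [8] are used much as in [4], and estimates in terms of edge lengths occur in [5]. The new ingredients are the transfer function $f$ of Section 3, the shortening lemma of Section 4, and the weights of Section 5.

### 1.1. Decomposition stars

We use the formulation of [2], as presented in [1, §1]. An edge between centers is *short* if its length lies in $[2,2.51]$. A *quasi-regular tetrahedron* has six short edges. A *quarter* has five short edges and a *diagonal* with length in $[2.51,2\sqrt2]$. It is *upright* if the origin is an end of the diagonal, and *flat* otherwise. No face of these tetrahedra is obtuse.

A star is divided into clusters over its standard regions. Over a triangle lies a quasi-regular tetrahedron. Over a quadrilateral lies a *quad cluster*, whose four corners are joined to the origin by short edges. There are four kinds:

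- two flat quarters with a common diagonal;
- an *octahedron*, made of four upright quarters around a diagonal;
- a *pure Voronoi* cluster, in which opposite corners are more than $2\sqrt2$ apart and no enclosed vertex has height at most $2\sqrt2$;
- a *mixed* cluster, which is any other.

### 1.2. The score

Put
$$\mathrm{pt}=4\arctan\tfrac{\sqrt2}{5}-\tfrac\pi3=0.055373\ldots,\qquad \delta=\frac{\pi-4\arctan(\sqrt2/5)}{\sqrt8}=0.72090\ldots$$
A region with volume $\mathrm{vol}$ and solid angle $\mathrm{sol}$ at the origin has Voronoi score $4(\mathrm{sol}/3-\delta\,\mathrm{vol})$. For a tetrahedron, $\mathrm{vor}$ is the Voronoi score of the part nearest the origin, continued analytically from tetrahedra that contain their circumcenters. Its average over the four vertices is the *compression*
$$\Gamma=-\delta V+\tfrac23(W-2\pi),$$
where $V$ is the volume and $W$ is the sum of the six dihedral angles.

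A quasi-regular tetrahedron scores $\Gamma$ if its circumradius is below $1.41$, and $\mathrm{vor}$ otherwise. Call a face along a diagonal *large* if its circumradius is at least $\sqrt2$, and *small* otherwise. A quarter without a large face scores $\Gamma$. With a large face, a flat quarter scores $\mathrm{vor}$. A quarter of an octahedron then scores $\mathrm{octavor}$, the average of $\mathrm{vor}$ over the two ends of the diagonal.

The score of a pure Voronoi cluster is at most the Voronoi score of its truncation at radius $\sqrt2$ [2, §3]. The score of a star is the sum over its clusters.

### 1.3. Earlier estimates

We quote the following, exactly as [1] does. Their published proofs use computers.

**(E1)** A quasi-regular tetrahedron has $\Gamma\le1$ pt. If it is scored by $\mathrm{vor}$, it scores less than $-1.8$ pt [3, Calculation 9.1 and Lemma 9.17].

**(E2)** Five compression-scored quasi-regular tetrahedra that surround an edge score less than $4.52$ pt in total [3, Lemma 9.6].

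**(E3)** A quad cluster scores at most $0$ [2, Lemma 3.13].

**(E4)** A mixed quad cluster scores less than $-1.04$ pt [2, Proposition 4.1].

Together they give only the bound $9.04$ pt for a pentahedral prism.

## 2. The Pentahedral Prism

A *pentahedral prism* is a star with two *caps* separated by a band of five quad clusters. Each cap consists of five quasi-regular tetrahedra surrounding an edge from the origin, its *axis*.

The edge opposite the axis in a tetrahedron of a cap is a *ring edge*. Each of the ten ring edges lies in one such tetrahedron and one quad cluster. Each quad cluster has two of them, as opposite sides.

The *excess* of an edge of length $l$ is $l^2-4$. We write $y$ for excesses, so short edges have $0\le y\le Y:=2.3001$.

## 3. The Scoring Bound

Set
$$y'=\min(y,20/27),\qquad f(y)=0.039\,y'.$$

**Lemma 3.1.** *Suppose that a pentahedral prism scores at least 8 pt. Then its caps are scored by compression, it has no mixed cluster, and the edge from the origin to each corner has excess at most $1.4$.*

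*Proof.* By (E1) and (E2), each cap scores less than $4.52$ pt. By (E3), each cap must then score more than $3.48$ pt, and each quad cluster more than $-1.04$ pt. The first two claims follow from (E1) and (E4). The edge to a corner lies in two tetrahedra of one cap. If its excess exceeds $1.4$, both score less than $0.24$ pt by (4.6) below, and the cap scores less than $3.48$ pt. ∎

The next two propositions are proved in Section 6.

**Proposition 3.2.** *A cap with ring excesses $y_1,\dots,y_5$ satisfies $\sum_i(\Gamma_i-f(y_i))<4$ pt.*

**Proposition 3.3.** *Suppose that a quad cluster is not mixed, and that the edges from the origin to its corners have excess at most $1.4$. If two opposite sides have excesses $y_1,y_3$, then the cluster scores at most $-f(y_1)-f(y_3)$.*

**Theorem 3.4.** *Every pentahedral prism scores less than 8 pt.*

*Proof.* A counterexample satisfies the conclusions of Lemma 3.1. Add Proposition 3.2 for the two caps and Proposition 3.3 for the five quad clusters. The term $f$ of each ring edge cancels, so the score is less than 8 pt. ∎

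*Remark.* Five regular tetrahedra leave a gap around an edge. Closing it with a single ring edge requires excess $20/27$, and $f$ is chosen to pay for this cap.

## 4. Dimension Reduction

Consider a quasi-regular tetrahedron or quarter $ABCD$. Write $e=AB$ and $l=CD$, and let $\theta$ be the dihedral angle along $AB$. Let $h_C,h_D$ be the distances of $C,D$ from the line $AB$, and let $z_C,z_D$ be their coordinates along it, measured from the midpoint. Let $U$ be the mean excess of the other four edges. Then $h_C^2,h_D^2\ge4-e^2/4\ge2$, and
$$k:=h_Ch_D\cos\theta=4+U-\frac{e^2}4-\frac{l^2}2-z_Cz_D.\tag{4.1}$$

**Lemma 4.1.** *If one short edge is shortened to length 2 and the other edges are fixed, then $\Gamma$ does not decrease.*

*Proof.* Let the edge be $CD$. The tetrahedron never degenerates, because at a vertex off the diagonal the face angles lie between $46^\circ$ and $90^\circ$.

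*The derivative.* Let a dot refer to the motion in which the five edges other than $AB$ grow at unit rate while the dihedral angle $\theta_{CD}$ stays fixed. Schläfli's identity $\sum l_i\,d\theta_i=0$ shows that the matrix $(\partial\theta_i/\partial l_j)$ is symmetric. Hence
$$\frac{\partial W}{\partial l}=\sum_j\frac{\partial\theta_{CD}}{\partial l_j}=(1-\dot e)\frac{\partial\theta_{CD}}{\partial e}.$$
Both $\partial\theta_{CD}/\partial e$ and $\partial\theta/\partial l$ equal $el/6V$, and $dV/d\theta=ek/6$. With $\theta$ as the parameter in place of $l$, this gives
$$\frac{d\Gamma}{d\theta}=-\frac23\Big(\dot e-1+\frac{\delta ek}4\Big).\tag{4.2}$$
We show that the bracket has positive mean over the interval traversed by $\theta$.

Put $X=AC^2-BC^2$, $X'=AD^2-BD^2$, $P=|X+X'|/4$ and $Q=|X-X'|/4$. Then
$$z_Cz_D=(P^2-Q^2)/e^2,\qquad \max(P,Q)\le\min(U,1.576),\qquad P+Q\le2.$$

*The term $\dot e$.* Take a face with base $CD$, other sides $p,p'$, height $h$ and semiperimeter $s$. Heron's formula and $\frac1{s-p}+\frac1{s-p'}\ge\frac4l$ give
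$$\frac{\dot h}h\ge\frac14\Big(\frac3s+\frac1{s-l}\Big)\ge\frac{\sqrt3}{2\sqrt{s(s-l)}}\ge\frac{\sqrt3}{2\sqrt{3+U+P}}\ge\rho:=0.4647-0.0388(U+P).$$
The last step uses the tangent line at $U+P=2$.

The foot of the height has coordinate $(p^2-p'^2)/2l$ from the midpoint of $CD$. It moves at the rate $(p-p')(2l-p-p')/2l^2$. By the arithmetic-geometric mean inequality, this is at most $0.033$ in absolute value if $p,p'$ are short, and at most $0.086$ otherwise. So the offset $\zeta$ between the feet of $A$ and $B$ satisfies $|\zeta|\le Q$ and $|\dot\zeta|\le0.12$.

Let $h_A,h_B$ be the two heights, and $c=\cos\theta_{CD}$. Then
$$e\dot e=\zeta\dot\zeta+\dot h_A(h_A-ch_B)+\dot h_B(h_B-ch_A).$$
Both brackets are nonnegative. For example, $h_A(h_A-ch_B)$ is a convex combination of $(A-C)\cdot(A-B)$ and $(A-D)\cdot(A-B)$. Therefore
$$e\dot e\ge\rho(e^2-Q^2)-0.12Q.$$

*The term $k$.* On an interval of length $2\Delta$, the mean of $\cos\theta$ is $(\tan\Delta)/\Delta$ times the average of its two end values. By (4.1), the average $\bar k$ of the end values of $k$ satisfies
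$$\bar k\ge1.424+U-e^2/4-z_Cz_D\ge-0.576.$$
If $\bar k<0$, the two end cosines lie in $[-0.576,0.576]$ and differ by at most $0.576$. Then $\Delta\le0.31$ and $(\tan\Delta)/\Delta<1.034$. In every case, then, the mean of $k$ is at least $1.4+U-e^2/4-z_Cz_D$.

*Conclusion.* It follows that $e$ times the mean of the bracket in (4.2) is at least
$$\Xi=g(e)+e^2(0.1414U-0.0388P)-0.12Q-0.181P^2-\big(0.285-0.038(U+P)\big)Q^2,$$
where $g(e)=0.4647e^2+\frac\delta4e^2(1.4-e^2/4)-e$. This function is concave on $[2,2\sqrt2]$, with $g(2)>0.147$, $g(2.51)>0.218$ and $g(2\sqrt2)>0.024$.

If $e>2.51$, then $P+Q\le1.151$, and $\Xi\ge0.024+U(0.52-0.285\cdot1.151)>0$.

If $e\le2.51$, replace $g(e)$ by $0.147$, $e^2$ by $4$, and $U$ by $\max(P,Q)$. The resulting lower bound decreases in the smaller of $P,Q$, so we may assume $P=Q\le1$ or $P+Q=2$. On $P=Q$ it is concave, with end values above $0.14$ and $0.04$. On $P+Q=2$ the last bracket is at most $0.209$. With this value the bound is concave on each side of $(1,1)$, and it exceeds $0.04$ at $(1,1)$ and $0.22$ at the outer ends. Thus $\Xi>0$. ∎

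Let $G(e,t)=G(t,e)$ be the compression of the tetrahedron with opposite edges $e,t$ and four edges of length 2. Its dihedral angle along $e$ is $\Theta(e,t)=2\arcsin\big(t/\sqrt{16-e^2}\big)$, and
$$G=\frac23\Big(\Theta(e,t)+\Theta(t,e)+4\arccos\frac{et}{\sqrt{(16-e^2)(16-t^2)}}-2\pi\Big)-\frac{\delta et\sqrt{16-e^2-t^2}}{12}.$$
In particular $G(2,2)=\mathrm{pt}$, $G(2,2\sqrt2)=0$, and
$$G(2,\sqrt{5.4})=0.0124\ldots<0.24\,\mathrm{pt},\qquad G(2,2.51)=-0.00027\ldots\tag{4.3}$$
For fixed $e$, formula (4.2) becomes
$$\frac{dG}{d\Theta}=-\frac23N(e,t),\qquad N(e,t)=\frac{e(8-t)}{16-t^2}-1+\frac{\delta e(16-e^2-2t^2)}{16}.\tag{4.4}$$
On $[2,2\sqrt2]^2$, the function $N$ is concave in $e$ and decreasing in $t$. We need six values:
$$\begin{array}{c|cccccc}(e,t)&(2,2.1)&(2.18,2.1)&(2.51,2.18)&(2\sqrt2,2.18)&(2,2.51)&(2\sqrt2,2.51)\\\hline N>&0.30&0.34&0.32&0.27&0.07&0.01\end{array}\tag{4.5}$$
The last two show that $G$ decreases in $t$ for $t\le2.51$. Hence, by Lemma 4.1,
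$$\Gamma\le G(2,t)<0.24\,\mathrm{pt}\quad\text{for a quasi-regular tetrahedron with an edge } t>\sqrt{5.4}.\tag{4.6}$$

## 5. Rogers Simplices

### 5.1. Weights

Fix a vertex $O$ of a tetrahedron. A *flag* at $O$ is an edge from $O$, of length $2a$, together with a face containing it, of circumradius $b$. Let $x$ be the height of the circumcenter of the tetrahedron above that face, positive on the inner side. Put $s=\sqrt{b^2-a^2}$.

The *Rogers simplex* of the flag is spanned by $O$, the midpoint of the edge, and the two circumcenters. Its signed volume is $asx/6$, and its dihedral angle along the edge is $\varphi=\arctan(x/s)$. Its solid angle is $\omega=\int(1-a/R)\,d\varphi$. Here and below the height $\xi$ runs from $0$ to $x$, with $R^2=b^2+\xi^2$ and $d\varphi=s\,d\xi/(R^2-a^2)$.

The six signed volumes add up to the analytic Voronoi volume, and the six $\omega$ add up to $\mathrm{sol}$. The two $\varphi$ at an edge add up to its dihedral angle. These identities are clear when the circumcenter is interior, and they extend analytically.

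Put $\lambda=0.119$, $K=\frac43-\lambda$, and
$$m(a,R)=\frac{2\delta a}3-\frac K{R(R+a)},\qquad w(a,R)=\lambda-(R^2-a^2)\,m(a,R).$$
Give each flag the weights
$$\ell'=-4\delta\,\frac{asx}6+K\omega=-s\int_0^xm\,d\xi,\qquad \ell=\ell'+\lambda\varphi=\int w\,d\varphi.$$
Since $\mathrm{sol}$ is the sum of the dihedral angles at $O$ minus $\pi$,
$$\mathrm{vor}=\sum\ell-\lambda\pi.\tag{5.1}$$
The two flags on a diagonal with dihedral angle $\theta$ are always counted together, as $\lambda\theta$ plus their two weights $\ell'$. This also covers $s=0$. On a diagonal, $m>0$.

On a short edge, $1\le a\le1.255$. The convex function $w(a,\sqrt2)$ then lies in $[-0.03,0]$, and $\partial w/\partial(R^2)=-a\big(2\delta/3-K/(2R^3)\big)$. Therefore
$$w\le0\quad(R\ge\sqrt2),\qquad w\le0.266\,a(2-R^2)\quad(R\le\sqrt2).\tag{5.2}$$

Consider a non-obtuse triangle with two short sides at $O$. If $b<\sqrt2$, let $L$ be the sum of its two weights $\ell$ at $O$, computed with $x=r:=\sqrt{2-b^2}$. Otherwise let $L=0$. By (5.2), the actual sum is at most $L$ whenever $x\ge0$ and the tetrahedron has circumradius at least $\sqrt2$.

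The next lemma controls the sign of $x$. Compare [3, Lemma 3.4] and [2, Lemma 2.1].

**Lemma 5.1.** (a) *Suppose that $D$ is at distance at least 2 from the vertices of a triangle with short sides, and at least $2.51$ from one of them. Then $D$ is farther than $b$ from its circumcenter. In particular, such a face of a quarter has $x>0$.*

(b) *At most one face of a quarter has $x<0$. For that face, $Z:=b^2-2$ is positive and $|x|\le Z/\sqrt{2-Z}$.*

*Proof.* (a) Let $c=\sum\mu_iv_i$ be the circumcenter in barycentric coordinates. Each $\mu_i$ is at least half the cosine of the angle at $v_i$, so $\mu_i\ge0.106$. Thus
$$|D-c|^2+b^2=\sum\mu_i|D-v_i|^2\ge4+0.106Y>2\cdot\frac{2.51^2}3\ge2b^2.$$

(b) The first claim holds because the two $\varphi$ at an edge have positive sum. Let the opposite vertex $D$ have height $H$, and let $R$ be the circumradius of the quarter. Then $H\le n:=R-|x|$. The circumcenter has barycentric coordinate $-|x|/H$ at $D$, and nonnegative coordinates $\mu_i$ at the other vertices. Hence
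$$2R^2=\sum\mu_i|D-v_i|^2\ge4(1+|x|/n),$$
that is, $Rn\ge2$. It follows that $n^2=2Rn-b^2\ge2-Z$ and $|x|n=b^2-Rn\le Z$. ∎

### 5.2. The weight of a triangle

Let the two short sides at $O$ have excesses $y_1,y_2$, and let the third side have excess $y\le4$. Leibniz's inequality gives $9b^2-12\ge y_1+y_2+y$. Put
$$p(\sigma)=\sum_{i=1}^2(1-y_i/4)(0.0074\,\sigma+0.0234\,y_i).$$
For $\sigma\le3$, each summand is at least $0.0074\,\sigma$.

**Lemma 5.2.** *If $b^2<2$, then $L\le0.3762\,r^2\arccos(y/4)$. If $b^2\le1.85$ and $0\le\sigma\le\min(3,9b^2-12)$, then $L\le\lambda\arccos(y/4)-p(\sigma)$.*

*Proof.* Put $\chi=\varphi-\omega$, so that $d\chi=(a/R)\,d\varphi$. The dihedral angle of a Rogers simplex along its longest edge is $\pi/2-\chi$. The common apex of our two simplices is at distance $\sqrt2$ from the vertices of the triangle. The unit vectors from it to these vertices have inner products $-y_1/4$, $-y_2/4$, $-y/4$. The spherical law of cosines gives $\cos(\pi-\chi_1-\chi_2)\le-y/4$, so
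$$\chi_1+\chi_2\le\arccos(y/4).$$
By (5.2), $\ell\le0.266\sqrt2\,r^2\chi$. This proves the first claim.

For the second, write $\ell=\lambda\chi-\frac23asr(\delta-\gamma)$, where $\gamma=2\omega/(asr)$ is the density of the simplex. Put $\alpha=a^2-1=y_i/4$ and $\beta=b^2-4/3$. The density is the mean of
$$\big(a^2(1-u^2)+b^2(u^2-v^2)+2v^2\big)^{-3/2}$$
over $0\le v\le u\le1$, so it is convex in $(\alpha,\beta)$. This point lies in the quadrilateral with vertices
$$(0,0),\quad(0,\tfrac{31}{60}),\quad(\tfrac Y4,\tfrac{31}{60}),\quad(\tfrac Y4,\tfrac Y9).$$
At the first vertex $\gamma=\delta$, because the simplex is one of 48 congruent pieces of the regular octahedron. At the others we use $\tan(\omega/2)=sr/\big((a+b)(b+\sqrt2)\big)$, which gives $\gamma\le4/\big(a(a+b)(b+\sqrt2)\big)$. There $\delta-\gamma$ exceeds $0.110$, $0.281$ and $0.247$ respectively. By convexity,
$$\delta-\gamma\ge0.212\beta+0.298\alpha.$$
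It now suffices to prove
$$asr\,(0.212\beta+0.298\alpha)\ge\tfrac{\sqrt2}3(1-\alpha)(0.212\,\sigma/9+0.298\alpha).\tag{5.3}$$

Comparison with the triangle with sides $2a,2,2$ gives $b^2\ge4/(3-\alpha)$. The function $(asr)^2$ is concave in $b^2$. At each of $b^2=4/(3-\alpha)$ and $b^2=5/3$, the inequality $(asr)^2\ge\frac29(1-\alpha)^2$ reduces to $\alpha\le0.6$. This proves (5.3) for $b^2\le5/3$.

The left side of (5.3) is log-concave in $b^2$, so it remains to treat $b^2=1.85$ with $\sigma=3$. Let $\nu$ be the ratio of the last bracket on the right of (5.3) to the bracket on the left. We need
$$0.675(1+\alpha)(0.85-\alpha)\ge(1-\alpha)^2\nu^2.$$
Here $\nu<0.862$ and $(1-\alpha)\nu<0.66$, so the right side is below $0.57(1-\alpha)$. The left side is concave, and exceeds $0.57(1-\alpha)$ at $\alpha=0$ and at $\alpha=Y/4$. ∎

**Corollary 5.3.** *Suppose that all three sides are short. Put $\Lambda=\lambda\pi/2-L$ and $q(y)=0.0382y-0.0077y^2$. Then*
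$$\Lambda\ge\lambda\arcsin(y/4)+q(y_1)+(0.0139-0.00174y_1)\,y'\ \ge\ f(y)+q(y_1),\tag{5.4}$$
$$\Lambda\ge0.0445\,y,\tag{5.5}$$
$$\Lambda\ge f(y)+0.026(y_1+y_2)\qquad\text{if }y_1,y_2\le1.01.\tag{5.6}$$

*Proof.* If $b^2\ge1.85$, then $\lambda\arccos(y/4)-L\ge(0.119-0.3762\cdot0.15)\cdot0.958>0.0599$. So in all cases
$$\Lambda\ge\lambda\arcsin(y/4)+\min\big(0.0599,\,p(\sigma)\big)\qquad\text{for }0\le\sigma\le\min(3,y_1+y_2+y).$$
Take $\sigma=y_1+0.94y'$, $\sigma=y$ and $\sigma=y_1+y_2+y'$ in turn, and use $\lambda\arcsin(y/4)\ge0.02975y$. ∎

### 5.3. Faces along a diagonal

Let $ABC$ be a face of a quarter with diagonal $AB=d$. Put $\varepsilon=8-d^2<1.7$ and $Z=b^2-2$. Let $AC=p_1$ and $BC=p_2$ have excesses $y_1,y_2$, with sum $S$.

The angle at $C$ has cosine $(S+\varepsilon)/2p_1p_2$. So the face is large exactly when $2(S+\varepsilon)^2\ge\varepsilon p_1^2p_2^2$. Since $16+4S\le p_1^2p_2^2\le(4+S/2)^2$,
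$$S^2\ge\varepsilon(8-\varepsilon)\ \text{ on a large face},\qquad S^2\le8\varepsilon\ \text{ on a small face}.\tag{5.7}$$

For $0\le S\le Y+1.4$, put $S_2=\min(S,Y)$ and $S_1=S-S_2$. Define
$$\bar q(S)=\frac{q(S_1)+q(S_2)}2,\qquad \bar Z(S)=\frac{2S^2}{4(4+S_1)(4+S_2)-S^2}.$$
Among all splittings $S=y_1+y_2$, the splitting $(S_1,S_2)$ minimizes both $q(y_1)+q(y_2)$ and $y_1y_2$. On each side of $S=Y$, the function $\bar q$ is concave, and $\bar Z$ is convex and increasing. Evaluation at $1$, $Y$ and $Y+1.4$ gives
$$\bar Z\le0.2238,\qquad \bar Z\le0.061S,\qquad \bar Z\le0.0254S\ \text{ for }S\le1.$$

Let $E$ be the sum of the weights $\ell$ of the flags on $AC$ and $BC$ in this face. Let $E'$ be the weight $\ell'$ of the flag on $AB$. A weight is the same at both ends of its edge.

**Lemma 5.4.** *Suppose that the quarter has circumradius at least $\sqrt2$.*

(a) *If the face is small, then $E\le0.052\varepsilon$ and $E'\le0$.*

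(b) *If the face is large and $y_1\le1.4$, then $Z+0.1\varepsilon\le\bar Z(S)$. If $x\ge0$, then $E,E'\le0$. If $x<0$, then $E\le0.23Z$ and $E/2+E'\le0.26Z$.*

*Proof.* (a) By Lemma 5.1, $x\ge0$. Hence $E'\le0$ and $E\le L$, with $L$ taken at $C$. We have $b^2\ge16/(8+\varepsilon)$ and $\arccos(1-\varepsilon/4)\le0.735\sqrt\varepsilon$.

If $b^2\ge1.85$, then $r^2\le\min\big(0.15,\,2\varepsilon/(8+\varepsilon)\big)\le0.187\sqrt\varepsilon$, and the first part of Lemma 5.2 applies. Otherwise the second part, with $\sigma=2.84$, gives $L\le0.0875\sqrt\varepsilon-0.042\le0.052\varepsilon$.

(b) Increase $d$ to $2\sqrt2$ with $p_1,p_2$ fixed. Along the way,
$$\frac{\partial b^2}{\partial d^2}=\frac{b^2(1-4z_C^2/d^2)}{4h_C^2}\ge\frac{2\cdot0.866}{4\cdot4.276}>0.1.$$
At the end, $b^2-2=2S^2/(4p_1^2p_2^2-S^2)\le\bar Z(S)$. This proves the first claim. The case $x\ge0$ follows from (5.2) and $m>0$.

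Suppose that $x<0$. By Lemma 5.1, $|x|\le0.7504Z$ and $x^2\le0.126Z$, so $R\le1.501$.

On a short edge, $-w\le0.03+0.378(Z+\xi^2)$ and $|d\varphi|\le|d\xi|/s$. Therefore
$$\frac{\ell}{|x|}\le\frac{0.03+0.394Z}{\sqrt{0.4249+Z}}\le0.063+0.38Z.$$
The last step uses the tangent to this concave function at $Z=0.2238$. The bound on $E$ follows.

On the diagonal, $m\le0.2844a$, and
$$as\le a^2/5+5s^2/4=0.4+1.25Z+0.2625\varepsilon.$$
Adding these estimates,
$$E/2+E'\le|x|\big(0.177+0.75(Z+0.1\varepsilon)\big)\le0.26Z.\qquad∎$$

## 6. Computations

### 6.1. Quarters

**Lemma 6.1.** *If a short edge of a quarter has excess $y$, then $\Gamma\le-f(y)$.*

*Proof.* Let that edge be $t$ and let the diagonal be $d$. By Lemma 4.1, we may assume that the other four edges have length 2. By (4.4), $G(2,d)$ is convex in $\Theta(2,d)$. So (4.3) and $G(2,2\sqrt2)=0$ give $\Gamma\le0$ when $t=2$. We now let $t$ grow.

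Suppose that $t$ is opposite $d$. Then $\Gamma=G(d,t)$ decreases in $t$. For $t\le2.18$, concavity in $d$ and (4.5) give $N(d,t)\ge0.03(16-d^2)$. Since $d\Theta/dy\ge2/(16-d^2)$, we get $d\Gamma/dy\le-0.04$ in this range, which includes $y\le20/27$.

Suppose that $t$ is adjacent to $d$. Put $z=d^2$, $\Pi=16z-(z-y)^2$, and
$$D=6V=\sqrt{z(12+y-z)-y^2}\le6+y/2.$$
The dihedral angles along $t$ and $d$ satisfy
$$\cot\theta_t=\frac{t(z-y)}{4D},\qquad\cot\theta_d=\frac{d(8+y-z)}{4D}.$$
Schläfli's identity says that $2\,dW=-(t-2)\,d\theta_t-(d-2)\,d\theta_d$. Differentiating,
$$-\frac{d\Gamma}{dy}=\frac1{2D}\Big[\frac{\delta(z-2y)}6-\frac{4d(d-2)(z+y)}{3\Pi}\Big]+\frac{2(t-2)\,n}{3tD\Pi(12-y)},$$
where $n=(4+y)(z-2y)(z-y)+D^2(8+3y-z)>0$.

Since $16+y\le3z$, we have $(z+y)/\Pi\le1/(16-z)$. The function
$$\frac{\delta z}6-\frac{4d(d-2)}{3(16-z)}$$
is concave in $z$, and exceeds $0.57$ at $d=2.51$ and at $d=2\sqrt2$. So the bracket is at least $0.57-\delta y/3>0$, and $\Gamma$ decreases throughout.

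For $y\le3/4$ we have $n\ge106$, $\Pi\le76$ and $(t-2)/t\ge y/9.11$. The last term is then at least $0.0013y$, and
$$-\frac{d\Gamma}{dy}\ge\frac{0.57-0.2404y}{12+y}+0.0013y\ge0.0475-0.0227y.$$
The mean of the right side over $[0,y]$ exceeds $0.039$ when $y\le20/27$. ∎

### 6.2. Quasi-regular tetrahedra

We prove Proposition 3.2. Let $e$ be the length of the axis, $t_i$ the lengths of the ring edges, and $\theta_i$ the dihedral angles along the axis. Then $\Gamma_i\le G(e,t_i)$ by Lemma 4.1. The bound $h_C^2,h_D^2\ge4-e^2/4$ gives $\theta_i\le\Theta(e,t_i)$.

Put $\theta_0=\arccos(1/3)$ and $\theta_*=2\pi-4\theta_0=\arccos(17/81)$. Since $\cos\Theta(2,t)=(2-y)/6$, the angle $\theta_*$ corresponds to $y=20/27$, at a length $t_*<2.18$. Apply (E2) to this tetrahedron and four regular ones. We obtain
$$G(2,t_*)<0.52\,\mathrm{pt}<f(20/27).\tag{6.1}$$
If some $t_i\ge t_*$, its term $\Gamma_i-f(y_i)$ is negative, and (E1) finishes the proof. If $e\ge2.1$, then (4.4) and (4.5) give
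$$\Gamma_i\le G(2,2.1)\le\mathrm{pt}-0.014<0.8\,\mathrm{pt}$$
for every $i$. So assume that $e\le2.1$ and that all $t_i\le t_*$.

Regard $\psi=\mathrm{pt}-G(2,t)+f(y)$ as a function of $\Theta=\Theta(2,t)\in[\theta_0,\theta_*]$. It is concave, since
$$\psi''=\tfrac23\,\frac{\partial N}{\partial t}\,\frac{dt}{d\Theta}+0.234\cos\Theta\le-\tfrac23\cdot0.49\cdot1.29+0.078<0.$$
Also $\psi(\theta_0)=0$, and $\psi(\theta_*)>\mathrm{pt}$ by (6.1). Hence $\psi\ge\kappa(\Theta-\theta_0)$ for some $\kappa$ with
$$0.431\ldots=\frac{\mathrm{pt}}{\theta_*-\theta_0}<\kappa\le0.44.$$

The derivative of $G(e,t)+\kappa\Theta(e,t)$ in $e$ is a positive multiple of
$$\frac{3\kappa te}{2(16-e^2)}-N(t,e).$$
By (4.5) this is less than $0.27-0.30$. We may therefore compare with $e=2$, and find
$$\mathrm{pt}-\Gamma_i+f(y_i)\ge\kappa\big(\Theta(e,t_i)-\theta_0\big)\ge\kappa(\theta_i-\theta_0).$$
The $\theta_i$ add up to $2\pi$, so the right sides add up to $\kappa(\theta_*-\theta_0)>\mathrm{pt}$. ∎

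The remaining subsections prove Proposition 3.3. We call its two chosen sides the ring edges.

### 6.3. Flat quad clusters

Each of the two quarters contains one ring edge, of excess $y$ say. We show that the quarter scores at most $-f(y)$. By Lemma 6.1, we may assume that it has a large face.

Let $C$ be the origin, $AB$ the diagonal, and $D$ the fourth vertex. The ring edge is $AD$ or $BD$. By (5.1) and Lemma 5.1(a),
$$\mathrm{vor}\le-\Lambda_1-\Lambda_2+E,$$
where $\Lambda_1,\Lambda_2$ belong to $CAD$ and $CBD$ at $C$, and $E$ belongs to $ABC$.

Suppose that $ABC$ is large, with excess sum $S$. Since $q(u)\ge0.027u$ for $u\le1.4$, inequality (5.4) gives $\Lambda_1+\Lambda_2\ge f(y)+0.027S$. Lemma 5.4 gives $E\le0.23\cdot0.061S$. This suffices.

Otherwise $ABC$ is small and $ABD$ is large, with excess sum $S\ge y$. By (5.5) and Lemma 5.4, it suffices to show that
$$0.0445S-0.052\varepsilon\ge f(S).$$
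The function $0.0445S-f(S)$ increases, so by (5.7) we may take $S=\sqrt{\varepsilon(8-\varepsilon)}$. If $S\le20/27$, then $\varepsilon\le0.094S$ and the inequality holds. Beyond that point $f(S)$ is constant, while the left side is concave in $\varepsilon$ and exceeds $0.05$ at $\varepsilon=1.7$.

### 6.4. Octahedra

Let $A$ be the origin and $AB$ the diagonal. If no face along $AB$ is large, Lemma 6.1 gives the result. So assume that some face is large.

Consider a quarter $ABCD$ of the octahedron. Let $\theta$ be its dihedral angle along $AB$, let $y$ be the excess of $CD$, and let $S_C,S_D$ be the excess sums of $ABC$ and $ABD$. Put $M=\frac12\big(h_C^2+h_D^2+(z_C-z_D)^2\big)$. By (4.1),
$$\cos\theta=\frac{M-2-y/2}{h_Ch_D},\qquad M=2+\frac{\varepsilon+S_C+S_D}4-z_Cz_D.\tag{6.2}$$
Here $2\le h_Ch_D\le M$ and $|z_Cz_D|\le S_CS_D/4d^2$.

If the quarter has a large face, let $S$ be the greatest excess sum among its large faces. Average (5.1) over $A$ and $B$, and use Lemmas 5.1 and 5.4. Each face along $AB$ contributes $E/2+E'$, and the two contributions total at most $0.26\bar Z(S)$. Thus
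$$\mathrm{octavor}\le\lambda(\theta-\pi/2)-\tfrac12(\Lambda_A+\Lambda_B)+0.26\bar Z(S),\tag{6.3}$$
where $\Lambda_A$ belongs to $ACD$ at $A$, and $\Lambda_B$ to $BCD$ at $B$.

**Case 1: some large face has excess sum at least 1.** In a quarter with a large face, (6.2) gives $M\ge2+S/4$. Hence $\cos\theta\ge S/(8+S)-y/4$, and so
$$\theta-\frac\pi2\le\arcsin\frac y4-\frac S{8+S}.$$
Apply (5.4) at $A$ and at $B$, each time taking $y_1$ from the face that defines $S$. Then (6.3) yields
$$\mathrm{octavor}\le-\Phi(S)-0.0106\,y',\qquad \Phi(S)=\bar q(S)+\frac{\lambda S}{8+S}-0.26\bar Z(S).$$
The function $\Phi$ is concave on each side of $Y$, and
$$\Phi(0)=0,\quad\Phi(1)>0.0218,\quad\Phi(Y)>0.0213,\quad\Phi(Y+1.4)>0.0222.$$
Together with Lemma 6.1, this shows that every quarter scores at most $-0.0106y'$. The two quarters on the given face each lose a further $0.0213$. This exceeds $(0.039-0.0106)\cdot20/27$, so the total is at most $-f(y_1)-f(y_3)$.

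**Case 2: every large face has excess sum less than 1.** Let $S$ be any one of these sums. By (5.7), $\varepsilon\le0.1271S$, and every small face has excess sum at most $1.009S$.

For a quarter with a large face, (5.6) and (6.3) give
$$\mathrm{octavor}+f(y)\le\lambda(\theta-\pi/2)-0.013(S_C+S_D)+0.0067S.\tag{6.4}$$
In particular, the left side is at most $\lambda(\theta-\pi/2)$.

Now take a quarter without a large face. There are at most two such quarters, and each can be paired with a different adjacent quarter that has a large face. Let the shared face be $ABC$. Write $u=\max(0,S_D/2-y)$. By (6.2),
$$\cos\theta\le\varepsilon/8+0.1411S_C+u/4<0.285.$$
Since $\lambda\arcsin v\le0.121v$ for $0\le v\le0.285$,
$$\lambda(\pi/2-\theta)\le0.0152\varepsilon+0.0171S_C+0.031u.$$
One of $AD$, $BD$ has excess at least $S_D/2$, and $S_D/2<20/27$. Lemma 6.1, applied to that edge and to $CD$, gives $\Gamma+f(y)\le-0.039u$. Therefore
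$$\Gamma+f(y)\le\lambda(\theta-\pi/2)+0.002S+0.0171S_C,$$
where $S$ belongs to the large face of the paired quarter.

The paired quarter has the surplus $0.0063S+0.013S_C$ in (6.4). This covers the last two terms, because $0.0041S_C\le0.0043S$. Add the four inequalities. The angles $\theta$ add up to $2\pi$, so the octahedron scores at most $-\sum_{i=1}^4f(y_i)$.

### 6.5. Pure Voronoi quad clusters

Let $v_1,\dots,v_4$ be the corners. The truncated cluster is the part of the convex body
$$\{v:\ |v|\le\sqrt2,\ \ v\cdot v_i\le|v_i|^2/2\ \text{ for all }i\}$$
that lies in the cone over the quadrilateral. Let $F_i$ be the facet of this body belonging to $v_i$. We need two observations.

First, no point of the ball is at least as close to two opposite corners as to the origin, since those corners are more than $2\sqrt2$ apart.

Second, $F_i$ does not meet a side $(v_j,v_k)$ of the cone with $i\ne j,k$. In that side the body lies in the quadrilateral with vertices $0$, $v_j/2$, $c$, $v_k/2$, where $c$ is the circumcenter of $0,v_j,v_k$. All four vertices are closer to $0$ than to $v_i$. For the midpoints this follows from the formula for a median, and for $c$ it is Lemma 5.1(a).

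Consequently $F_i$ meets the cone in a full sector about $v_i/2$, whose angle is the interior angle $\theta_i$ of the quadrilateral. Each adjacent side with $b<\sqrt2$ contributes one Rogers simplex with $x=r$ to this sector, and the two simplices do not overlap. The rest of the sector extends to $R=\sqrt2$.

Let $\Omega\ge0$ be the solid angle of the directions in the cone that meet no facet. Since $\mathrm{sol}=\sum\theta_i-2\pi$, the truncated score equals
$$\sum_i\int_{\theta_i}w\,d\varphi+\Big(K-\frac{8\sqrt2\,\delta}3\Big)\Omega-2\pi\lambda.$$
The coefficient of $\Omega$ is negative, and $w\le0$ at $R=\sqrt2$. So the score is at most $\sum L-2\pi\lambda=-\sum\Lambda$, summed over the four sides. By (5.4), this is at most $-\sum_{i=1}^4f(y_i)$.

This completes the proof of Proposition 3.3, and hence of Theorem 3.4. ∎

## 7. Numerical Considerations

Beyond (E1)–(E4), the numerical work consists of evaluating the displayed elementary functions at the stated points, and six-digit arithmetic is enough. The two comparisons that most constrain the constant $0.039$ are
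$$f(20/27)=0.028888\ldots>0.028794\ldots=0.52\,\mathrm{pt}$$
in (6.1), and $\Phi(Y)=0.02133\ldots>0.02103\ldots$ in Case 1 for octahedra.
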